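\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}

\title{A short proof for coloring $x$-monotone curves that meet a vertical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suk proved that simple families of $x$-monotone curves meeting a common vertical line have chromatic number bounded in terms of their clique number $\omega$. We give a short proof of this theorem, whose only outside ingredients are Dilworth's theorem and the $3$-colorability of outerplanar graphs. It gives the bound $2^{16\omega^2}$, whereas the earlier proofs give doubly exponential bounds.
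\end{abstract}

\section{Introduction}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A class of graphs is \emph{$\chi$-bounded} if a single function $f$ satisfies $\chi(G)\le f(\omega(G))$ throughout the class. For a finite family $\F$ of sets in the plane, $\chi(\F)$ and $\omega(\F)$ refer to its \emph{intersection graph}, whose edges are the pairs of members that meet.

Axis-parallel rectangles form a $\chi$-bounded class by a theorem of Asplund and Gr\"unbaum \cite{AG}, and so do chords of a circle by a theorem of Gy\'arf\'as \cite{Gy}. Segments do not, as Pawlik et al.\ \cite{P} showed. McGuinness obtained positive results for objects that meet a common line, first for L-shapes \cite{M1} and then for triangle-free simple families of arc-connected sets \cite{M2}.

A curve is \emph{$x$-monotone} if it is the graph of a continuous function on an interval. A family of curves is \emph{simple} if any two members have at most one common point, and they properly cross there whenever that point is interior to both. Suk \cite{S} proved that simple families of $x$-monotone curves meeting a vertical line are $\chi$-bounded. We prove his theorem in the following form.

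\begin{theorem}\label{main}
Let $\F$ be a finite simple family of $x$-monotone curves, all of which meet one vertical line. If $\omega(\F)\le k$, then $\chi(\F)\le 2^{16k^2}$.
\end{theorem}

Suk's proof gives $2^{O(5^k)}$. It invokes the triangle-free theorem of \cite{M2}, and then constructs three types of configurations in order to find a clique. Laso\'n, Micek, Pawlik and Walczak \cite{LMPW} removed the monotonicity assumption, with the bound $2^{O(2^k)}$. Rok and Walczak \cite{RW} removed simplicity as well, with the bound $2^{O(2^{k(k-1)/2})}$. A further generalization, to ordered graphs that exclude an induced matching, has been announced by Bria\'nski, Davies and Walczak (see \cite{T}); we have not seen their argument. We know of no earlier bound for Theorem~\ref{main} that is less than doubly exponential. Polynomial bounds hold for grounded L-shapes and are conjectured for grounded segments \cite{DKMW}. Our proof uses both monotonicity and simplicity, so it does not recover the more general results.

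Two of Suk's corollaries inherit the new bound.

\begin{corollary}
Let $\F$ be a simple family of $n\ge1$ curves with $\omega(\F)\le k$. If the curves are rays, then $\chi(\F)\le 2^{16k^2+1}$. If they are $x$-monotone, then $\chi(\F)\le 2^{16k^2}(1+\log_2 n)$.
\end{corollary}

\noindent Indeed, after a rotation, two vertical lines meet all the rays. For the second statement, color the curves meeting a vertical line that has at most $n/2$ curves entirely on either side, and recurse on the two sides with a shared set of new colors.

Several parts of our proof come from earlier work. Distance levels go back to \cite{Gy}, and the partition into blocks to \cite{M1}. Our key lemma, Lemma~\ref{key}, is a sharper form of \cite[Lemma~4.1]{S}. From Suk's proof we also keep the use of Dilworth's theorem and the idea of sliding the beginning of a curve along another curve. A topological version of the lemma appears in \cite{LMPW}, where, as we recall, planarity also enters the proof. Nested families with outside supports are used in \cite{LMPW,RW}, and our last step is a monotone analogue of their bracket arguments.

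The proof is shorter for three reasons. First, we induct over arbitrary functions with one order property, so a curve can be modified by taking a maximum, and no topology or perturbation is needed. Second, one such modification reduces the key lemma to coloring an outerplanar graph. This replaces Suk's two modifications and his appeal to \cite{M2}. Third, the clique is found by a greedy choice, with no intermediate configurations.

\section{Definitions and notation}

A \emph{system} is a finite set $\F$ with a linear order $\prec$, in which every member $v$ has a \emph{length} $\ell(v)\ge0$ and is equipped with a function $v\colon[0,\ell(v)]\to\mathbb{R}$, subject to the following condition.
\begin{itemize}
\item[(P)] If $u\prec v$ and $u(x)>v(x)$, then $u(y)>v(y)$ for every $y\ge x$ at which both are defined.
\end{itemize}
We call the members \emph{curves}, although the functions need not be continuous or distinct. Curves $u\prec v$ \emph{cross} if $u(x)>v(x)$ for some $x$. By (P), this happens exactly when the inequality holds at $x=\min(\ell(u),\ell(v))$. Note that equality of values does not count as a crossing. The \emph{graph} of a system joins the crossing pairs, and $\chi$ and $\omega$ refer to this graph. Every subset of a system is a system. Reversing the order and negating all the functions gives a system with the same graph; we call this \emph{reflection}.

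\begin{theorem}\label{system}
Every system $\F$ with $\omega(\F)\le k$ satisfies $\chi(\F)\le 2^{8k^2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{system}]
Let the line be the $y$-axis. By trimming the curves, we may assume that they are compact. Their parts in the half-plane $x\ge0$ are then graphs of functions $v\colon[0,\ell(v)]\to\mathbb{R}$. Order these by increasing $v(0)$. Among parts of positive length that start at the same point, put first those that are higher just to the right of the axis. Break any remaining ties arbitrarily.

Let $u\prec v$. If the two parts are disjoint, then $u(x)<v(x)$ throughout their common domain. If they meet, then by simplicity $u(x)\ge v(x)$ holds exactly from their common point onward. Now, for each $x$, list the parts defined at $x$ from bottom to top, breaking ties in the order opposite to $\prec$, and replace $v(x)$ by the position of $v$ in this list. The result is a system whose graph is the intersection graph of the right parts.

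Thus the right parts can be properly colored with $2^{8k^2}$ colors, and so can the left parts. Give each curve its pair of colors.
\end{proof}

If $a\prec b$ cross, we say that a curve $c$ is \emph{trapped} by $a,b$ when $a\prec c\prec b$ and $c$ crosses neither $a$ nor $b$.

\begin{observation}\label{trap}
Let $c$ be trapped by $a,b$.
\begin{enumerate}
\item[(i)] The curve $c$ is shorter than both $a$ and $b$, and $a\le c\le b$ on $[0,\ell(c)]$.
\item[(ii)] Let $s$ cross $c$. If $s\prec a$, then $s$ crosses $a$, and if $b\prec s$, then $s$ crosses $b$. In particular, $s$ either crosses one of $a,b$ or is trapped by them.
\end{enumerate}
\end{observation}

\begin{proof}
We have $a(x)\le c(x)\le b(x)$ wherever all three are defined. Since $a(x)>b(x)$ at $x=\min(\ell(a),\ell(b))$, the curve $c$ is not defined there. This gives (i). If $s\prec a$ and $s$ crosses $c$, then $s(x)>c(x)\ge a(x)$ for some $x$. The case $b\prec s$ is symmetric.
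\end{proof}

\noindent\textbf{Organization.} Section~3 recalls two facts about graph coloring. Section~4 uses the induction hypothesis to find a subfamily of large chromatic number whose members all have neighbors on one side of it. Section~5 iterates this to produce a clique.

\section{Two coloring lemmas}

The following standard lemmas are due to Gy\'arf\'as \cite{Gy} and McGuinness \cite{M1}, respectively. In both, $\beta$ is a positive integer.

\begin{lemma}\label{levels}
Let $G$ be a connected graph with $\chi(G)>2\beta$, and let $r$ be a vertex. For some $d\ge1$, the vertices at distance $d$ from $r$ induce a graph of chromatic number greater than $\beta$.
\end{lemma}

\begin{proof}
Otherwise one set of $\beta$ colors suffices for all even distances, and another for all odd distances.
\end{proof}

\begin{lemma}\label{blocks}
Let $G$ be a graph with linearly ordered vertices and $\chi(G)>2\beta$. Then $G$ has an edge $ab$ such that the vertices strictly between $a$ and $b$ induce a graph of chromatic number at least $\beta$.
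\end{lemma}

\begin{proof}
Cut the order greedily into blocks of chromatic number exactly $\beta$, allowing the last block to have a smaller one. Some edge jumps over a whole block, since otherwise two sets of $\beta$ colors could be used on the blocks alternately.
\end{proof}

\section{Consequences of the induction hypothesis}

Throughout this section, $k\ge2$ and $\xi\ge1$ are integers such that every system with clique number at most $k-1$ is $\xi$-colorable, and $\F$ is a system with $\omega(\F)\le k$. In particular, the curves that cross a given member of $\F$ can be colored with $\xi$ colors.

\subsection{Key lemma}

We begin with curves that run into long, pairwise noncrossing curves, which we call \emph{walls}.

\begin{lemma}\label{walls}
Let $\W$ and $\Hh$ be disjoint subsets of $\F$. Suppose that no two members of $\W$ cross, that every member of $\W$ is at least as long as every member of $\Hh$, and that every member of $\Hh$ crosses a member of $\W$. Then $\chi(\Hh)\le6\xi$.
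\end{lemma}

\begin{proof}
By reflection, it suffices to prove $\chi(\Hh)\le3\xi$ when every $v\in\Hh$ crosses a wall that comes after it. Let $\sigma_v$ be the first wall after $v$. The walls are pointwise ordered, so $v$ crosses $\sigma_v$, and hence $v>\sigma_v$ at $\ell(v)$. Moreover,
\begin{equation}\label{above}
v\ge w\ \text{ on $[0,\ell(v)]$ for every wall $w\prec v$},
\end{equation}
since otherwise (P) would give $w>v>\sigma_v$ at $\ell(v)$, and two walls would cross.

Define $v^*=\max(v,\sigma_v)$ on $[0,\ell(v)]$. For $u\prec v$ in $\Hh$ we have $\sigma_u\le\sigma_v$ pointwise, so
\[
u^*(x)>v^*(x)\quad\Longleftrightarrow\quad u(x)>v(x)\ \text{ and }\ u(x)>\sigma_v(x).
\]
Both conditions on the right persist as $x$ grows. Hence the curves $v^*$, in the same order, form a system $\Hh^*$. Furthermore,
\begin{equation}\label{star}
\text{for $u\prec v$, the curves $u^*$ and $v^*$ cross if and only if $u$ crosses both $v$ and $\sigma_v$.}
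\end{equation}
For the ``if'' direction, take $x=\min(\ell(u),\ell(v))$. There $u(x)>v(x)$, and the shorter of $u,v$ is above $\sigma_v(x)$.

By \eqref{star}, a clique in $\Hh^*$ with last member $v^*$ gives a clique in $\F$ to which $\sigma_v$ can be added. So $\omega(\Hh^*)\le k-1$, and $\Hh^*$ is $\xi$-colorable. Let $\X\subset\Hh$ correspond to one color class, so that
\begin{equation}\label{class}
\text{there are no $u\prec v$ in $\X$ such that $u$ crosses both $v$ and $\sigma_v$.}
\end{equation}
It remains to show that $\chi(\X)\le3$.

Form a graph $\Gamma$ on $\W$ by joining $\sigma_u$ to $\sigma_v$ whenever $u,v\in\X$ cross. It has no loops, by \eqref{class}. We claim that no two of its edges interleave. Suppose that $u$ crosses $v$ and $p$ crosses $q$, all four in $\X$, with $\sigma_u\prec\sigma_p\prec\sigma_v\prec\sigma_q$. Then
\[
u\prec p\prec\sigma_p\prec v\prec\sigma_v\prec q.
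\]
Since $u$ crosses $v$, it crosses $\sigma_p$ by \eqref{above}. Likewise $p$ crosses $\sigma_v$. By \eqref{class}, $p$ crosses neither $u$ nor $v$, so it is trapped by them. Therefore $v\ge p>\sigma_v$ at $\ell(p)$. At the later point $\min(\ell(u),\ell(v))$, condition (P) gives $u>v>\sigma_v$. So $u$ crosses both $v$ and $\sigma_v$, contrary to \eqref{class}.

Thus, when the walls are placed around a circle in order, the edges of $\Gamma$ are noncrossing chords. So $\Gamma$ is outerplanar, and hence $3$-colorable. Giving each $v\in\X$ the color of $\sigma_v$ colors $\X$ properly.
\end{proof}

The curves that escape from between two crossing curves can be turned into walls. To separate them, we use Dilworth's theorem \cite{D}: a finite partially ordered set with no antichain of size $k+1$ is a union of at most $k$ chains.

\begin{lemma}\label{key}
Let $a\prec b$ be crossing curves in $\F$, and let $\Ss$ be the set of curves $s$ with $a\prec s\prec b$ that cross $a$ or $b$. Let $\D$ be the set of curves that are trapped by $a,b$ and cross a member of $\Ss$. Then $\chi(\D)\le6k\xi$.
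\end{lemma}

\begin{proof}
Assume $\D\neq\emptyset$, and let $L$ be the greatest length of a curve in $\D$. By Observation~\ref{trap}(i), both $a$ and $b$ are defined on $[0,L]$, and $a\le b$ there. If $s\in\Ss$ and $\ell(s)\le L$, then $s$ ends strictly below $a$ or strictly above $b$, because it crosses one of them. So for $s\in\Ss$ and $x\in[0,L]$ we may put $y=\min(x,\ell(s))$ and define
\[
\hat s(x)=\begin{cases}
a(x)-1&\text{if } s(y)<a(y),\\
b(x)+1&\text{if } s(y)>b(y),\\
s(x)&\text{otherwise, in which case } y=x.
\end{cases}
\]
In words, $\hat s$ follows $s$ until $s$ escapes, and then runs along the outside of $a$ or $b$. It has two properties.

\smallskip
(a) \emph{For $c\in\D$, the pair $c,\hat s$ satisfies \textup{(P)}, and it crosses if and only if $c$ and $s$ cross.} Here $\hat s$ takes the place of $s$ in the order. Indeed, since $a\le c\le b$, the difference $c(x)-\hat s(x)$ has the same sign as $c(y)-s(y)$ for every $x\le\ell(c)$.

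\smallskip
(b) \emph{If $s\prec t$ in $\Ss$ do not cross, then $\hat s\le\hat t$ on $[0,L]$.} Given $x$, let $z=\min(x,\ell(s),\ell(t))$. If $s(z)<a(z)$, then by (P) $\hat s(x)$ takes the least possible value $a(x)-1$. If $t(z)>b(z)$, then $\hat t(x)$ takes the greatest possible value $b(x)+1$. Otherwise $a(z)\le s(z)\le t(z)\le b(z)$. Then neither $s$ nor $t$ ends at $z$, so $z=x$ and $\hat s(x)=s(x)\le t(x)=\hat t(x)$.

\smallskip
Partially order $\Ss$ by putting $s$ below $t$ when $s\prec t$ and $\hat s\le\hat t$ on $[0,L]$. By (b), every antichain is a clique, so $\Ss$ is a union of at most $k$ chains. Fix one chain, and let $\W$ consist of the curves $\hat s$ for $s$ in it. No two members of $\W$ cross, and all have length $L$. By (a), $\D\cup\W$ is a system whose graph is a subgraph of the graph of $\F$. Lemma~\ref{walls}, applied to this system, colors with $6\xi$ colors the members of $\D$ that cross a curve of the chain. Summing over the chains proves the lemma.
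\end{proof}

\subsection{Finding supported subfamilies}

A set $\Hh\subset\F$ is \emph{supported from below} in $\F$ if each of its members crosses a curve of $\F$ that precedes all of $\Hh$. It is \emph{supported from above} if each of its members crosses a curve of $\F$ that follows all of $\Hh$.

\begin{lemma}\label{support}
Let $m\ge4k\xi$ be an integer. If $\chi(\F)>16m$, then some $\Hh\subset\F$ with $\chi(\Hh)>m$ is supported from below or supported from above in $\F$.
\end{lemma}

\begin{proof}
We may assume that the graph of $\F$ is connected. Let $r$ be the first curve. By Lemmas~\ref{levels} and~\ref{blocks}, there are $d\ge1$ and crossing curves $a\prec b$ at distance $d$ from $r$, such that the curves at distance $d$ between $a$ and $b$ have chromatic number at least $4m$. Discard those that cross $a$ or $b$. The remaining set $\T$ is trapped by $a,b$, and $\chi(\T)\ge4m-2\xi$.

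Follow a shortest path from a curve $c\in\T$ to $r$. Since $r$ is not trapped, the path has a first curve $s$ that is not trapped. By Observation~\ref{trap}(ii), $s$ crosses $a$ or $b$. Its distance from $r$ is therefore at least $d-1$, so $s$ is the neighbor of $c$ on the path.

If $a\prec s\prec b$, then $c$ belongs to the set $\D$ of Lemma~\ref{key}. Otherwise $c$ belongs to the set $\Hh_-$ of curves in $\T$ that cross a curve preceding $a$, or to the set $\Hh_+$ of curves in $\T$ that cross a curve following $b$. Hence
\[
\chi(\Hh_-)+\chi(\Hh_+)\ge4m-2\xi-6k\xi>2m,
\]
and one of $\Hh_-,\Hh_+$ is as required.
\end{proof}

\section{Proof of Theorem \ref{system}}

We use induction on $k$. For $k=1$ one color suffices. Let $k\ge2$ and $\xi=2^{8(k-1)^2}$, so that Section~4 applies. Suppose that $\omega(\F)\le k$ and $\chi(\F)>2^{8k^2}$. Since $8k\ge14+\log_2k$, we have $2^{8k^2}\ge16^{2k+1}\cdot4k\xi$. Applying Lemma~\ref{support} $2k+1$ times gives
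\[
\F=\F_0\supset\F_1\supset\dots\supset\F_{2k+1}=\Hh,\qquad \chi(\Hh)>4k\xi,
\]
where each $\F_i$ with $i\ge1$ is supported from below or from above in $\F_{i-1}$. One of the two directions occurs at least $k+1$ times. By reflection, we may assume that the support is from below for the indices $i_1>i_2>\dots>i_{k+1}$.

For $j=1,\dots,k+1$ in turn, choose two curves as follows.
\begin{itemize}
\item Let $c_j$ be the last curve of $\Hh$ that differs from $c_1,\dots,c_{j-1}$ and crosses none of the curves $c_1,s_1,\dots,c_{j-1},s_{j-1}$. It exists because the excluded curves have chromatic number at most $k(2\xi+1)<\chi(\Hh)$.
\item Let $s_j\in\F_{i_j-1}$ be a curve that crosses $c_j$ and precedes all of $\F_{i_j}$.
\end{itemize}
Let $p<q$. Then
\[
s_q\prec s_p\prec c_q\prec c_p.
\]
The first relation holds because $s_p\in\F_{i_p-1}\subset\F_{i_q}$, the second because $c_q\in\F_{i_p}$, and the third because $c_q$ was available when $c_p$ was chosen. By its choice, $c_q$ is therefore trapped by $s_p,c_p$. As $s_q$ crosses $c_q$ and precedes $s_p$, Observation~\ref{trap}(ii) shows that $s_q$ crosses $s_p$.

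So $s_1,\dots,s_{k+1}$ cross pairwise, which contradicts $\omega(\F)\le k$. \hfill$\square$

\end{document}
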